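\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large \textbf{Moduli of spectral curves of commuting\\ ordinary differential operators\\ with polynomial coefficients}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We study which algebraic curves are spectral curves of commuting ordinary differential operators with polynomial coefficients. Mokhov [1] attained every genus $g>0$ and every rank $r>1$ with a two-parameter family of hyperelliptic curves. For all $g\ge2$ and $r\ge2$ we construct operators of rank $r$ whose spectral curves are smooth of genus $g$, depend on $g+2$ moduli and are Brill--Noether general, hence not hyperelliptic for $g\ge3$. We prove that in rank 2 the number $g+2$ cannot be increased. As a consequence, {\it all curves of genus $g$ occur in all ranks $r\ge2$ if and only if $g\le2$}. We also show that the general curve of genus 3 occurs in rank 4, and that for any $g$ and $r$ the normalizations of spectral curves are dense in the moduli space.

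Up to normalization, the first operator of our commutative algebra of genus $g$ is
\begin{equation}\label{first}
L=\phi(H)-\chi(H)\,x,\qquad H=\partial\,(x+\alpha)\,\partial+2\rho\,\partial-x^2+\alpha x,\qquad \partial=\frac{d}{dx}.
\end{equation}
Here $\alpha$ and $\rho$ are arbitrary constants, and $\phi$ is an arbitrary monic polynomial of degree $g+1$. The polynomial $\chi$, of degree $g-1$, is found from a triangular linear system; for $g\le3$ it is $\phi''$. The algebra contains an operator of each order $2n$, $n>g$, and these are also found from triangular linear systems. Automorphisms of the Weyl algebra bring it to the standard canonical form of any prescribed rank $r\ge2$.

Let us recall what was known. Dixmier [2] found the first examples of genus 1. Mironov [3] obtained every genus in ranks 2 and 3, and Mokhov [4], [1] obtained the remaining ranks. Further families are due to Oganesyan [5]. Mironov and Zheglov [6] realized each elliptic curve in infinitely many inequivalent ways. Davletshina and Mironov [7] realized the generic curve of genus 2 by operators with nonconstant leading coefficient, and Oganesyan [8] realized all curves of genus 2 with rational coefficients. In all earlier polynomial examples known to us, the spectral curve is rational, elliptic or hyperelliptic, and the number of its moduli does not grow with $g$. We know of no earlier upper bound for this number.

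Our construction deforms the elliptic solitons of Krichever [9] and Treibich and Verdier [10], in the parametrization of D'Hoker and Phong [11]. The resulting curves are analogous to the Du Val curves of [12]. We were guided by the Fourier--Mukai description of solitons and of noncommutative surfaces in [13], [14], although the proofs do not use it. The change of rank by automorphisms comes from [4]. The upper bound uses Dixmier's leading forms [2], and it estimates the dimension of a variety of operators at infinity, as was done for one family in [6].

We fix the terminology (see [15]). Let $W_1=\C[x][\partial]$ be the Weyl algebra. The centralizer of an operator of positive order is commutative, and its elements of equal order have proportional leading coefficients. Let $A\subset W_1$ be a commutative algebra containing such an operator. Its {\it rank} $r$ is the greatest common divisor of the orders of its elements. Its {\it spectral curve} $\Gamma$ is ${\rm Spec}\,A$ completed by one smooth point $P_0$. The order of an operator is $r$ times the order of its pole at $P_0$, and the arithmetic genus of $\Gamma$ is the number of gaps among these pole orders. The algebra is in the {\it standard canonical form} if it contains an operator $\partial^n+u_2\partial^{n-2}+\dots+u_n$ with $n>0$. We say that a curve, or a pointed curve, {\it occurs in rank $r$} if it is the spectral curve of an algebra $A\subset W_1$ of rank $r$ in the standard canonical form. The moduli spaces of smooth curves and of smooth pointed curves are denoted by $\MM_g$ and $\MM_{g,1}$.

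\bigskip

We begin the construction by letting operators act on formal series at $x=\infty$. Fix polynomials
$$V=x^3+ax+b,\qquad f=\alpha_2x^2+\alpha_1x+\alpha_0,$$
and put $\F=\C((s))$, $\F_+=s\C[[s]]$, $x=s^{-2}$. Congruences are taken modulo $\F_+$. The Riccati equation $Y^2+f\,dY/dx=V$ has a unique solution $Y=-s^{-3}+\cdots$ in $\F$. For every polynomial $e(x)$, the operators
$$y=f\frac{d}{dx}+Y,\qquad H=\frac{d}{dx}\,f\,\frac{d}{dx}+2Y\frac{d}{dx}$$
satisfy
\begin{equation}\label{rel}
y^2=fH+V,\quad [y,e]=fe',\quad [H,e]=2e'y+(fe')',\quad [H,y]=f'H+V'.
\end{equation}
Hence the monomials $x^iy^\delta H^j$, $\delta\in\{0,1\}$, span an algebra $\D$. Give $s,H,x,y$ the weights $-1,1,2,3$, and give $\alpha_2,\alpha_1,a,\alpha_0,b$ the weights $1,3,4,5,6$. The constructions below are homogeneous and depend polynomially on the parameters.

\stm{Lemma 1}{Let $c_l\in s^{l-n}\C[[s]]$ for $l\ge1$. There is an $L\in\D$ of weight at most $n$ with $Ls^l\equiv c_l$ for all $l\ge1$. These congruences determine $L\in\D$ up to an additive constant.}

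\pf A monomial $x^iy^\delta H^j$ of weight $n\ge1$ sends $s^l$ to
$$\pm\, l(l-1)\cdots(l-j+1)\,s^{l-n}+\cdots,$$
and $j$ takes each of the values $0,1,\dots,n-2,n$ once. The span of these $n$ polynomials in $l$ does not contain $(l-1)\cdots(l-n)$, because the expansion of the latter in falling factorials has coefficient $-n$ in degree $n-1$. So an element of the span takes arbitrary values at $l=1,\dots,n$ and is determined by them. Both assertions follow by descending induction on the weight. \eop

Fix $g\ge1$ and $v=s^{-g}+v_1s^{1-g}+\dots+v_g$, where the parameter $v_i$ has weight $i$. Put
$$U=\C v+\F_+,\qquad A_v=\{L\in\D:\ LU\subset U\}.$$
For $n>g$ let $L_n\in\D$ be the element without constant term such that
$$L_ns^{n-g}\equiv v,\qquad L_ns^l\equiv0\quad (l\ge1,\ l\ne n-g).$$
It has weight $n$. Its leading polynomial in $l$ has $n-1$ roots and cannot have degree $n-1$, so $L_n$ contains $H^n$ with a nonzero coefficient independent of the parameters. By Lemma 1, $A_v$ lies in the span of $1$ and the $L_n$. The main point is that $L_nv\in U$ holds automatically.

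To prove this we use the Lax pairs of Painlev\'e type attached to the points $P=(\kappa,q,p)$ of the surface
$$X:\quad p^2=V(q)+\kappa f(q),$$
where $\kappa,q,p$ have weights $1,2,3$. The operator $y-p-(x-q)(H-\kappa)$ sends $s^l$ to $-(l+1)s^{l-3}+\cdots$, so it annihilates a unique series $\Phi=s^{-1}+\cdots$. Put $\Psi=(H-\kappa)\Phi=-s^{-2}+\cdots$.

\stm{Lemma 2}{The space $\M_P=\C[x]\Phi+\C[x]\Psi$ is a $\D$-module, and $\F=\M_P\oplus\C\oplus\F_+$.}

\pf Let $N$ be the polynomial $(V+\kappa f-p^2)/(x-q)$. We have $y\Phi=p\Phi+(x-q)\Psi$. Applying $y$ and using (\ref{rel}) gives $y\Psi=N\Phi-p\Psi$. Applying $y$ once more gives $fH\Psi=f(N'\Phi+\kappa\Psi)$. Hence $H\Psi=N'\Phi+\kappa\Psi$; for $f=0$ this follows by continuity. By (\ref{rel}), $\M_P$ is stable under $\D$. Its basis $x^i\Phi$, $x^i\Psi$ has exactly one element of each positive pole order. \eop

Thus there are a unique $\psi_P\in\M_P$ and a unique number $F_v(P)$ with
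$$v\equiv\psi_P+F_v(P).$$
The same formula defines $F_{\tilde v}$ for any $\tilde v\in\F$, linearly in $\tilde v$. Let $C_v\subset X$ be the curve $F_v=0$. On it $\psi_P=v+\sum_{j\ge1}\psi_j(P)s^j$, and $\psi_P$ spans $\M_P\cap U$.

Everything can be computed when $a=b=0$ and $f=0$. Then $H=d/ds$. Writing $q=u^2$, $p=u^3$, $k=\kappa+u$, we find
$$\Phi=e^{ks}(s^{-1}-u),\qquad \M_P=e^{ks}\,{\rm span}(s^{-1}-u,\ s^{-2},\ s^{-3},\dots).$$
Let $B(k)$ be the constant term of $e^{-ks}v$, a polynomial of degree $g$. The coefficient of $s^{-1}$ in $e^{-ks}v$ is $-B'(k)$, so
\begin{equation}\label{F0}
F_v=B(k)-uB'(k).
\end{equation}
On $C_v$ we have $\psi_P=e^{ks}[e^{-ks}v]_{\le0}$, where the bracket keeps the nonpositive powers of $s$. The derivative of this expression in $k$ is $B(k)\,s\,e^{ks}$, whence
\begin{equation}\label{psi0}
\frac{d\psi_j}{dk}=\frac{B(k)\,k^{j-1}}{(j-1)!}.
\end{equation}

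\stm{Lemma 3}{For all values of the parameters, $A_v$ is a commutative algebra with basis $1,L_{g+1},L_{g+2},\dots$. For $L\in A_v$ and $P\in C_v$ we have $L\psi_P=\lambda_L(P)\psi_P$, and $L\mapsto\lambda_L$ embeds $A_v$ in $\C[C_v]$.}

\pf Filter $\C[X]$ by weight. The associated graded ring is the domain $\C[\kappa,u^2,u^3]\subset\C[k,u]$. Leading forms of our homogeneous expressions are obtained by setting all parameters to zero. By (\ref{F0}), a series with a pole of order $j\ge0$ gives a function $F$ whose leading form is a nonzero multiple of $k^{j-1}(k-ju)$. If $G\in\C[X]$ vanishes on $C_v$, then $F_v$ divides a power of $G$. So the leading form of $G$ vanishes on the line $k=gu$.

For $P\in C_v$ the series $L_n\psi_P$ lies in $\M_P$, and
$$L_n\psi_P\equiv L_nv+\psi_{n-g}(P)\,v.$$
Hence $F_{L_nv}$ vanishes on $C_v$. Suppose that $L_nv\notin U$. Subtracting a multiple of $v$, we get a series $\tilde v$ with a pole of order $j\ge0$, $j\ne g$, such that $F_{\tilde v}$ vanishes on $C_v$. But $k^{j-1}(k-ju)$ does not vanish on the line $k=gu$. Therefore $L_n\in A_v$.

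Now $A_v$ preserves the line $\M_P\cap U$, and $\lambda_{L_n}=\psi_{n-g}+{\rm const}$. By (\ref{psi0}), the part of $\lambda_{L_n}$ of weight $n$ restricts to a nonzero multiple of $k^n$ on the line $k=gu$. So the homomorphism $\lambda$ is injective, and $A_v$ is commutative. \eop

The basis of $A_v$ is polynomial in the parameters, and the associated graded algebra does not depend on them. Hence the completions $\Gamma_v$ of ${\rm Spec}\,A_v$ form a flat family of integral projective curves of arithmetic genus $g$ with a smooth marked point.

\stm{Lemma 4}{If $\deg f=1$, then $\Gamma_v$ occurs in every rank $r\ge2$. If $f$ is quadratic with distinct roots, then $\Gamma_v$ occurs in every even rank $r\ge4$. If $\Gamma_v$ is smooth, the corresponding subalgebras of $W_1$ are maximal commutative.}

\pf Choose a polynomial $\rho$ with $\deg\rho<\deg f$ such that $f$ divides $\rho^2-V$. Let $W_1$ act on $\F$ by $\partial\mapsto d/dx+(Y-\rho)/f$. The action is faithful because $W_1$ is simple, and it identifies $\D$ with a subalgebra of $W_1$:
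\begin{equation}\label{weyl}
y=f\partial+\rho,\qquad H=\partial f\partial+2\rho\,\partial+\rho'+(\rho^2-V)/f.
\end{equation}
Here $L_n$ has order $2n$ and leading coefficient ${\rm const}\cdot f^n$. An operator of order $j$ commuting with it has leading coefficient ${\rm const}\cdot f^{j/2}$, so $j$ is even. Thus $A_v$ has finite codimension in its centralizer, and equals it if $\Gamma_v$ is smooth.

Now apply one of the following automorphisms of $W_1$:
$$\begin{array}{lll}
(x,\partial)\mapsto(\partial,\ \partial^l-x), & l\ge1, & r=2l+\deg f;\\
(x,\partial)\mapsto(\partial,\ -x), & \deg f=1, & r=2;\\
(x,\partial)\mapsto(x+c\,\partial^l,\ \partial), & \deg f=1,\ l\ge2,\ c\ne0,\alpha_1^2,\quad & r=2l.
\end{array}$$
In each case the image of $H$ has order $r$ and constant leading coefficient, and the images of $x$ and $y$ have order at most $r$. So the image of $L_n$ has order $rn$ and constant leading coefficient. An automorphism $\partial\mapsto\partial+e(x)$ then gives the standard canonical form. \eop

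To count moduli we degenerate the curves. Any $g$ distinct numbers $k_1,\dots,k_g$ are the roots of $B$ for a suitable $v$. Fix this $v$, and assume that the cubics
$$E_i:\quad p_1^2=V(q_1)+k_if(q_1)$$
are smooth. Let $\Gamma(\varepsilon)$ be the curve $\Gamma_v$ for the parameters $\varepsilon^2\alpha_2$, $\varepsilon^4\alpha_1$, $\varepsilon^4a$, $\varepsilon^6\alpha_0$, $\varepsilon^6b$.

\stm{Lemma 5}{Let $g\ge2$. The curve $\Gamma(\varepsilon)$ is smooth for small $\varepsilon\ne0$. Its stable limit is the $k$-line, marked at infinity, with each $E_i$ attached to $k_i$ by its point at infinity. To first order, the $i$-th node is smoothed by the equation $(k-k_i)\,q_1/p_1=\varepsilon$.}

\pf At $\varepsilon=0$, formula (\ref{psi0}) identifies $A_v$ with the algebra of polynomials in $k$ whose derivative is divisible by $B$. So $\Gamma(0)$ is the $k$-line with ordinary cusps at the $k_i$.

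At $\varepsilon=q=p=0$ we have $F_v=B(\kappa)$. Near $(k_i,0,0)$ we can therefore solve $F_v=0$ as $\kappa=k_i+O(\varepsilon,q,p)$. This presents the curves $C_v$ locally as a flat family of plane curves. Its central fibre is the cusp $p^2=q^3$, and
$$p/q=u=B(k)/B'(k)=k-k_i+\cdots.$$
The morphism $C_v\to\Gamma(\varepsilon)$ given by $\lambda$ is thus a local isomorphism on the central fibre. By flatness it is a local isomorphism of families.

Give $\varepsilon,q,p$ the weights $1,2,3$. The local equation has lowest weight 6, and its part of weight 6 becomes the equation of $E_i$ after the substitution $q=\varepsilon^2q_1$, $p=\varepsilon^3p_1$. The weighted blow-up therefore replaces the cusp by the smooth tail $E_i$. At the new node, $p/q$ and $q_1/p_1$ are local coordinates on the total space, and their product is $\varepsilon$. \eop

By the theorem of Eisenbud and Harris [16], smooth curves close to a rational curve with $g$ elliptic tails are {\it Brill--Noether general}: they carry no linear series of degree $d$ and dimension $l$ with $(l+1)(g-d+l)>g$. In particular, their gonality is the maximal one, $[(g+3)/2]$.

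Consider the boundary stratum of such stable curves in the moduli stack. Its normal space is the sum, over the nodes, of the tensor products of the two tangent lines. So a normal vector with all components nonzero is given by the points $k_i$ and by Weierstrass equations
$$p_1^2=q_1^3+G_iq_1+G_i^*$$
of the tails. These data are taken modulo affine changes of $k$, and a change with derivative $\mu$ multiplies $(G_i,G_i^*)$ by $(\mu^4,\mu^6)$. For $\alpha_2=0$, Lemma 5 gives arcs with the normal vectors
$$G_i=a+\alpha_1k_i,\qquad G_i^*=b+\alpha_0k_i.$$
These vectors form a set of dimension $g+4-2$. They lie in the normal cone of the closure of our family along the stratum, and the cone has the same dimension as the family. Hence {\it the smooth curves $\Gamma_v$ with $\deg f=1$ fill a subset of $\MM_{g,1}$ of dimension at least $g+2$}.

Next let $g=3$, let $\alpha_2$ be arbitrary, and forget the marked point. Completing the cube gives
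$$G_i=a+\alpha_1k_i-\tfrac13\alpha_2^2k_i^2,\qquad G_i^*=b+\alpha_0k_i+(\mbox{terms independent of }b,\alpha_0).$$
Put $\beta_i=\prod_{j\ne i}(k_i-k_j)$. A fractional linear coordinate sending $k_i$ to $0$ and the other two points to $1$ and $\infty$ has derivative $\mu_i=\pm\beta_i^{-2}\prod_{j<l}(k_j-k_l)$ at $k_i$. So the normal vector has the six coordinates $\mu_i^4G_i$, $\mu_i^6G_i^*$.

For given $k_i$, the first three coordinates can be prescribed. As $b$ and $\alpha_0$ vary, the last three then fill an affine plane with conormal direction $(\mu_i^{-6}\beta_i^{-1})$, which is proportional to $(\beta_1^{11},\beta_2^{11},\beta_3^{11})$. This direction varies with the $k_i$, so we get infinitely many planes. The normal vectors are therefore Zariski dense, and {\it the curves $\Gamma_v$ with $\deg f=2$ fill a Zariski dense constructible subset of $\MM_3$}.

For $g\le2$ and $\alpha_2=0$, the function $F_v$ does not involve $a,b,\alpha_0,\alpha_1$, whose weights exceed 2. So (\ref{F0}) applies. For $v=s^{-1}$ the curve $C_v$ is $\kappa=0$, $p^2=V(q)$, an arbitrary cubic. For $v=s^{-2}+c/2$ it is $q=\kappa^2+c$,
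\begin{equation}\label{sextic}
p^2=(\kappa^2+c)^3+(a+\alpha_1\kappa)(\kappa^2+c)+b+\alpha_0\kappa.
\end{equation}
The right side is an arbitrary monic sextic without $\kappa^5$.

Assume that the cubic or the sextic has simple roots. The function $\lambda_{L_{g+1}}$ has degree $g+1$ on $\Gamma_v$ and degree less than $2(g+1)$ on $C_v$. Indeed, its pole has order at most $g+1$ at each of the $g$ points at infinity. For $g=2$ its part of weight 3 vanishes at the point where $p\sim-\kappa^3$, since $\psi_P=s^{-2}$ when $k$ and the parameters are zero. So $C_v\to\Gamma_v$ is birational. As $\Gamma_v$ has arithmetic genus $g$, it is the smooth model of $C_v$.

Lemma 4 requires $\alpha_1\ne0$. This is no restriction for $g=1$. For $g=2$, the coefficient $\alpha_1$ is $-1/3$ times the sum of the cubes of the roots of (\ref{sextic}). On a fixed curve let the marked point approach a Weierstrass point. Then, before the roots are centred, exactly one of them tends to infinity, so $\alpha_1\ne0$. Hence {\it $\alpha_1\ne0$ for all but finitely many marked points}.

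Finally we consider singular curves $\Gamma_v$. We now write $n$ for the pole order of $v$ and $g$ for the geometric genus. First let $f=0$ and let $V$ have simple roots. Then $x=\wp(t)$ and $H=d/dt$. Let $\M_{z,k}$ be the space of meromorphic functions of $t$ with poles only at the periods and with the same multipliers as $\sigma(z-t)e^{kt}/\sigma(t)$. These spaces are parametrized by an affine line bundle over the elliptic curve. If $z$ is not a period, then $\M_{z,k}=\M_P$ for $P=(k-\zeta(z),\wp(z),-\wp'(z)/2)$. By the Riemann--Roch theorem, $\M_{z,k}\cap\F_+=0$ for all $z$ and $k$, and $v\in\M_{z,k}+\F_+$ exactly when
$$R(z,k)=\mathop{\rm res}_{t=0}\ v\,\frac{\sigma(z+t)}{\sigma(t)}\,e^{-kt}\,dt=h(\partial_z-k)\,\sigma(z)=0.$$
As $v$ varies, $h$ runs over all polynomials of degree $n$ with leading coefficient $1/n!$.

The curves $R=0$ are the spectral curves of the elliptic Calogero--Moser system [11]. Each is integral of arithmetic genus $n$ and is completed by one smooth point, where $z\sim n/k$ [10]. Their pointed normalizations of genus $g$, over all $n$ and all elliptic curves, are dense in $\MM_{g,1}$ in the classical topology ([17]; see also [18]). The series $\psi_P$, and hence the $\lambda_{L_j}$, are regular on the whole curve $R=0$. By the proof of Lemma 3, $\lambda_{L_j}$ has a pole of order $j$ at infinity. Comparing genera, we see that $\Gamma_v$ is this curve, so it has only planar singularities.

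We use three facts on deformations of a planar singularity. The locus where its $\delta$-invariant is preserved has codimension $\delta$ in the smooth versal base, and its tangent cone is given by the conductor [19]. A one-parameter $\delta$-constant family has a simultaneous normalization [20].

Take a curve $R=0$ of geometric genus $g$. The parameters $(a,b,\alpha_0,\alpha_1,v)$ form a space of dimension $n+4$. By the first fact, the germ $T$ of the locus where the geometric genus remains $g$ has dimension at least $g+4$. Now fix $f=0$ and $a,b$. By the second fact, a nonzero tangent vector $\dot R$ at a general point of this slice of $T$ gives a nonzero holomorphic differential $\dot R\,dk/R_z$ on the normalization; at infinity it is $O(k^{-2})\,dk$. So $T\cap\{f=0\}$ has dimension at most $g+2$. It follows that $T$ is not contained in $\{\alpha_1=0\}$, and it contains an arc through our point on which $\alpha_1\not\equiv0$. By the third fact, the normalizations along this arc converge to the normalization of the original curve. Together with Lemma 4, this completes the proof of the first theorem.

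\stm{Theorem 1}{Let $r\ge2$.

{\rm (a)} For every $g\ge2$, the smooth pointed curves of genus $g$ that occur in rank $r$ include a family with at least $g+2$ moduli. Its general member is Brill--Noether general and, in particular, is not hyperelliptic for $g\ge3$.

{\rm (b)} Every smooth curve of genus $1$ occurs in rank $r$. So does every smooth curve of genus $2$, with all but finitely many choices of the marked point.

{\rm (c)} If $r\ge4$ is even, the general curve of genus $3$ occurs in rank $r$.

{\rm (d)} For every $g\ge1$, the normalizations of genus $g$ of the pointed curves that occur in rank $r$ are dense in $\MM_{g,1}$ in the classical topology.

\noindent In {\rm (a)--(c)} the algebras are maximal commutative subalgebras of $W_1$.}

\bigskip

We pass to the upper bound; from here on $H$ and $y$ have a new meaning. Let $A\subset W_1$ have rank 2, be in the standard canonical form, and have a smooth spectral curve of genus $g\ge1$. Fix $m\ge2g$ and monic operators $L,M\in A$ of orders $2m$ and $2m+2$. We shall show that $L$ lies on a variety of dimension at most $m+2$. The freedom in the choice of $L\in A$ accounts for $m-g$ of these dimensions.

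If $L_*\in A$ is a canonical operator of order $2n$, then $L^n-L_*^m$ has order at most $2mn-2$ and constant leading coefficient. So $L$ has no term $\partial^{2m-1}$, and it is uniquely written as
\begin{equation}\label{exp}
L=H^m+u_2H^{m-2}+\dots+u_m,\qquad H=\partial^2+w(x),\qquad u_j\in\C[x]+\C[x]\partial.
\end{equation}
Moreover, only the constant term of $w$ depends on the choice of $L$.

More generally, put $y=\hbar\partial$ and $H=(y^2+w)/\hbar$. Then
\begin{equation}\label{rel2}
y^2=\hbar H-w,\quad [y,e]=\hbar e',\quad [H,e]=2e'y+\hbar e'',\quad [H,y]=-w'.
\end{equation}
The structure constants in the basis $x^iy^\delta H^j$ are polynomial in $\hbar$ and $w$. They define an algebra $D_{\hbar,w}$ for every $\hbar$, with $D_{1,w}=W_1$. The algebra $D_{0,w}$ consists of differential operators in the derivation $H$ of the ring
$$\OO_w=\C[x,y]/(y^2+w),\qquad \dot x=2y,\quad \dot y=-w'.$$
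For nonconstant $w$ the curve $y^2+w=0$ is reduced and connected, so this derivation kills only constants. Consequently, an element of $D_{0,w}$ commuting with a monic operator of positive order has constant leading coefficient.

\stm{Lemma 6}{Let $\OO$ be $\C[x]$ with the derivation $d/dx$, or $\OO_w$ with $w=cx^d$, $c\ne0$, $d\ge1$. Grade $\OO[\xi]$ by $\deg x=2$, $\deg y=d$, $\deg\xi=\eta>0$, and put $\{\ell,\mu\}=\ell_\xi\dot\mu-\dot\ell\mu_\xi$. Let $\ell,\mu\ne0$ be homogeneous, of degrees $n\ge1$ and $j$ in $\xi$, with $\ell$ monic and $\{\ell,\mu\}=0$. Then $\mu$ has constant leading coefficient and $\mu^n={\rm const}\cdot\ell^j$. If such $\mu$ exist for two consecutive values of $j$, and $\ell$ has no term $\xi^{n-1}$, then $\ell=\xi^n$.}

\pf The coefficient of $\xi^{n+j-1}$ in $\{\ell,\mu\}$ shows that the leading coefficient of $\mu$ is constant. So the weights of $\ell$ and $\mu$ are $n\eta$ and $j\eta$. On each irreducible component the bracket is a nonzero multiple of the Jacobian, and Euler's identity shows that $\mu^n/\ell^j$ is constant. The constant is fixed by the leading coefficients. Two consecutive values of $j$ make $\ell$, on each component, the $n$-th power of a monic linear polynomial in $\xi$, which must be $\xi$. \eop

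\stm{Lemma 7}{The centralizer of $L$ is $A$, and $L\notin\C[H]$. The degree $d$ of $w$ is at least $3$, and $\deg u_j\le j(d-2)$ for the weights $\deg x=2$, $\deg y=d$.}

\pf The coefficients of $L$ are not all constant, since otherwise $A\subset\C[\partial]$ and the curve is rational. Give $x$ weight 2, and give $\partial$ the least weight $\eta>0$ for which $L$ has weight $2m\eta$. The leading forms $\ell,\mu$ of $L,M$ satisfy $\{\ell,\mu\}=0$, and $\ell\ne\xi^{2m}$. By Lemma 6, $\mu$ has weight $j\eta$ with $j\le2m+2$. Since $M$ contains $\partial^{2m+2}$, we have $j=2m+2$. Thus $\ell=(\mu/\ell)^m$, that is,
$$\ell=(\xi^2+cx^d)^m,\qquad c\ne0,\quad d=\eta,$$
and $cx^d$ is the leading term of $w$.

Since $\xi^2+cx^d$ is squarefree, Lemma 6 shows that no operator of odd order commutes with $L$ or with $H$. So $A$ has finite codimension in the centralizer of $L$, and equals it because $A$ is normal. Also the centralizer of $H$ is $\C[H]$. If $L\in\C[H]$, then $A=\C[H]$, which is impossible for $g\ge1$.

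Now let $\eta=\max_j(\deg u_j)/j$. We have $\eta>0$, and $\eta<2d$ because $L$ and $H^m$ have the same leading form. Suppose that $\eta>d-2$, and give $x,y,H$ the weights $2,d,\eta$. By (\ref{rel2}) this defines a filtration of $W_1$ with associated graded ring $\OO_{cx^d}[\xi]$. Commutators lower the weight by at least $\eta-d+2$ and induce the bracket of Lemma 6. As above, the leading forms of $L$ and $M$ are monic of degrees $m$ and $m+1$. The last part of Lemma 6 then says that the leading form of $L$ is $\xi^m$, contrary to the choice of $\eta$. Hence $0<\eta\le d-2$. \eop

After an affine change of $x$ we may assume that $w=x^d+O(x^{d-2})$. From now on $H$ has weight $d-2$. The associated graded algebra of $W_1$ is then $D_{0,x^d}$. Let $L^0$ and $M^0$ be the leading forms of $L$ and $M$ in it. The leading form of any element of $A$ commutes with $L^0$ and so has constant leading coefficient. Therefore an element of $A$ of order $2j$ has weight exactly $j(d-2)$.

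\stm{Lemma 8}{The operator $L^0$ has algebraic coefficients, and $L^0\ne H^m$.}

\pf On a component of $y^2+x^d=0$ we have $H=d/dt$, where $t$ is an algebraic multiple of $x^{1-d/2}$. By homogeneity $L^0t^e=P(e)t^{e-m}$ and $M^0t^e=Q(e)t^{e-m-1}$ with monic polynomials $P$ and $Q$. Commutativity gives
$$P(e-m-1)\,Q(e)=Q(e-m)\,P(e).$$
Let $n_P$ and $n_Q$ be the numbers of roots of $P$ and $Q$ in a given coset of $\mathbb Z$. Summing the roots of both sides in this coset gives $(m+1)n_P=m\,n_Q$, so $m$ divides $n_P$. Thus all $m$ roots of $P$ lie in one coset. Their sum is $m(m-1)/2$, because $L^0$ has no term $H^{m-1}$. So they are rational, which proves the first assertion.

Let $\mathfrak m=(x,y)\subset\OO_{x^d}$. The derivation is injective on $\mathfrak m$ and raises the weight, so $\mathfrak m$ is a free module over polynomials in it. Hence $\mathfrak m[H]$ is a free $\C[h_1,h_2]$-module, where $h_1$ and $h_2$ are left and right multiplication by $H$.

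Suppose that $L^0=H^m$. Then $h_1^m-h_2^m$ kills $M^0-H^{m+1}\in\mathfrak m[H]$, so $M^0=H^{m+1}$. Remove the pure powers of $H$ from $L$ and $M$. The remainder of $L$ is nonzero by Lemma 7. Let $\nu>0$ be the largest number such that the two remainders have weights at most $m(d-2)-\nu$ and $(m+1)(d-2)-\nu$. Let $L^1,M^1\in\mathfrak m[H]$ be their parts of these weights; they are not both zero. The part of $[L,M]=0$ of weight $(2m+1)(d-2)-\nu$ reads
$$(h_1^m-h_2^m)\,M^1=(h_1^{m+1}-h_2^{m+1})\,L^1.$$
So $L^1$ is divisible by $(h_1^m-h_2^m)/(h_1-h_2)$, which raises the order in $H$ by exactly $m-1$. But $L^1$ has order at most $m-2$. Hence $L^1=0$ and $M^1=0$, a contradiction. \eop

Let $\mathcal E$ be the span of the monomials of weight at most $(2g+1)(d-2)$. Then $\dim(A\cap\mathcal E)=g+2$. Let $Z$ be the affine variety of all expressions (\ref{exp}) with $w=x^d+O(x^{d-2})$ and with the leading form $L^0$ such that
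\begin{equation}\label{ker}
\dim\ker({\rm ad}\,L|_{\mathcal E})\ge g+2.
\end{equation}
This is a determinantal condition, and $Z$ is defined over $\overline{\mathbb Q}$ by Lemma 8.

\stm{Lemma 9}{$\dim Z\le m+2$.}

\pf The coordinates on $Z$ are the lower coefficients of $w$ and of the $u_j$. Give them the positive weights that make $w$ and $L$ homogeneous. The relations (\ref{rel2}) are homogeneous when $\hbar$ has weight $d+2$. So rescaling a point of $Z$ by $c\in\C^*$ gives a solution of (\ref{ker}) in an algebra $D_{\hbar,w}$ with $\hbar=c^{d+2}$. Let $Z_0$ be the limit of the rescaled varieties as $c\to0$. It is a weighted cone with vertex $(x^d,L^0)$, and $\dim Z_0=\dim Z$. Its points satisfy (\ref{ker}) in $D_{0,w}$. We prove two claims.

\smallskip
{\it The projection of $Z_0$ to the space of polynomials $w$ has dimension at most $3$.}

Take $(w,L)\in Z_0$. By (\ref{ker}), the operators commuting with $L$ have at least $g+2$ distinct orders among $0,\dots,2g+1$. Two of these are consecutive, so $L$ commutes with an operator of order prime to $m$. Since $L^0\ne H^m$, some coefficient $u=u_j$ is nonconstant on a component of $y^2+w=0$. Let $S$ be the smooth compact model of that component, and let $\omega=dx/2y$. In a local coordinate $t$ with $dt=\omega$ we have $H=d/dt$.

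We now use two classical theorems. If an operator in the standard canonical form commutes with an operator of coprime order, its coefficients extend meromorphically to all $t\in\C$ [21, Section 6]. A meromorphic function on $\C$ that is algebraically dependent with its derivative is elliptic, rational in an exponential, or rational (Briot and Bouquet, see [22]). Let $\Lambda$ be the group of periods of $u(t)$. Then $G=\C/\Lambda$ is an elliptic curve, $\C^*$ or $\C$. The derivatives of $u$ separate general points of $G$, so they generate its function field. We obtain a nonconstant map $\pi$ from $S$ to the completion $\overline G$, with $\pi^*dt=\omega$.

The form $\omega$ has no zeros over finite $x$. It is regular at the one or two points over $x=\infty$, because $d\ge3$. So these points map to $G$, and $\pi$ is unramified over the rest of $G$. After a translation their images are $0$ and at most one more point $z$. The triple $(G,dt,z)$ is defined over a finitely generated field $K$ of transcendence degree at most 3 over $\mathbb Q$. For a given triple there are countably many covers $\pi$ with a choice of the points at infinity.

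Each of them comes from finitely many $w$. Indeed, the function $x$ on $S$ either has degree 1, or is the quotient by an involution that changes the sign of $\omega$ and permutes the points at infinity transitively. There are finitely many such involutions, since only finitely many automorphisms preserve $\omega$ and fix a point where it is regular. So $x$ has finitely many values up to affine changes. The normalization of $w=-\frac14(dx/\omega)^2$ leaves finitely many such changes.

It follows that $w$ has countably many conjugates under ${\rm Aut}(\C/K)$, so it is algebraic over $K$. Every point of the projection therefore has transcendence degree at most 3, which proves the claim.

\smallskip
{\it If $(x^d,L)\in Z_0$ and all the $u_j$ have zero constant term, then $L=L^0$.}

Otherwise let $\eta$ be the minimum, over the nonzero $u_j$, of the lowest weight in $u_j$ divided by $j$. Then $0<\eta<d-2$. Give $H$ the weight $\eta$ and filter $D_{0,x^d}$ by the {\it lowest} weight. Commutators raise it by at least $d-2-\eta$ and induce the bracket of Lemma 6. The lowest form $\ell$ of $L$ is monic, has no term $\xi^{m-1}$, and differs from $\xi^m$. The lowest forms of the elements of the kernel in (\ref{ker}) span a space of dimension at least $g+2$. By Lemma 6, those of equal degree in $\xi$ are proportional. These degrees lie between $0$ and $2g+1$, so two of them are consecutive. Then $\ell=\xi^m$ by Lemma 6, a contradiction.

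\smallskip
Send a point of $Z_0$ to $w$ and the $m-1$ constant terms of $u_2,\dots,u_m$. This map is homogeneous, and by the second claim only the vertex maps to the vertex. So it is finite. By the first claim, $\dim Z_0\le3+(m-1)$. \eop

Let $K_0$ be the smallest field of definition of the subspace $A\subset W_1$. The pointed spectral curve is defined over $K_0$. The monic operators of order $2m$ in $A$ form an affine space of dimension $m-g$ over $K_0$. Choose $L$ in it with coordinates algebraically independent over $K_0$. Since $A$ is the centralizer of $L$, the field generated by the coefficients of $L$ contains $K_0$, and hence these coordinates. By Lemma 9 this field has transcendence degree at most $m+2$. So $K_0$ has transcendence degree at most $g+2$, and we have proved the second theorem.

\stm{Theorem 2}{A smooth pointed curve of genus $g\ge1$ that occurs in rank $2$ is defined over a field of transcendence degree at most $g+2$ over $\mathbb Q$. Hence such curves lie in a countable union of subvarieties of $\MM_{g,1}$ of dimension at most $g+2$. For every $g\ge2$ this bound is attained by the family of Theorem {\rm 1(a)}.}

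Since $3g-3>g+2$ for $g\ge3$, Theorems 1(b) and 2 give the following.

\stm{Corollary}{Let $g\ge1$. Every smooth curve of genus $g$ occurs in every rank $r\ge2$ if and only if $g\le2$. For $g\ge3$, a very general curve of genus $g$ does not occur in rank $2$ with any marked point.}

By Theorem 1(c), the restriction to rank 2 is essential for $g=3$. We have not determined the maximal number of moduli for $r\ge3$. Nor do we know whether every curve occurs in some rank, or whether every curve is the normalization of a spectral curve.

\medskip

{\bf Examples.} We first derive (\ref{first}). The operator $H$ of (\ref{rel}) preserves $\C[[s]]$. Given a monic $\phi$ of degree $g+1$, require that $L=\phi(H)-\chi(H)x$ send $s^2,\dots,s^{g+1}$ to series without constant term. This is a triangular system for the $g$ coefficients of $\chi$. Then $Ls^l\equiv0$ for all $l\ge2$, so $L\in A_v$ with $v$ proportional to $Ls$ modulo $\F_+$. When $V=x^3$ and $f=0$, one finds that $\chi=\phi''$ and that $B$ is proportional to $\phi'$. By homogeneity every $v$ arises in this way, and $\chi=\phi''$ whenever $\alpha_2=0$ and $g\le3$. Formula (\ref{first}) is the case $f=x+\alpha$, $V=x^3-\alpha^2x+\rho^2$. In the examples, $\deg f=1$ and $H$ is given by (\ref{weyl}).

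1) Genus 1, with the curve $M^2=V(L)$:
$$L=H^2-2x,\qquad M=H^3-3xH-3y-2\alpha_1.$$

2) Genus 2, with the curve (\ref{sextic}):
$$L=H\,(H^2-6x+3c),\qquad M=(H^2-2x-c)(H^2-6x+3c).$$
The eigenvalues on $H\Phi$ are $\lambda=4p+4\kappa^3+6c\kappa+2\alpha_1$ and $2\kappa\lambda$.

3) Genus 3. For a monic quartic $\phi$, the operator
$$L=\phi(H)-\phi''(H)\,x$$
of order 8 commutes with operators of orders $10$, $12$ and $14$. The curve $C_v$ is
$$p^2=V(q)+\kappa f(q),\qquad 8p=8\alpha_1+\phi'(\kappa)-\tfrac12\phi'''(\kappa)\,q.$$
For general coefficients the spectral curve is a smooth plane quartic.

\smallskip

\begin{center}
{\bf References}
\end{center}

[1] O.I. Mokhov. Commuting ordinary differential operators of arbitrary genus and arbitrary rank with polynomial coefficients. arXiv:1303.4263.

[2] J. Dixmier. Sur les alg\`ebres de Weyl. {\it Bull. Soc. Math. France}, {\bf 96} (1968), 209--242.

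[3] A.E. Mironov. Self-adjoint commuting ordinary differential operators. {\it Invent. Math.}, {\bf 197}:2 (2014), 417--431.

[4] O.I. Mokhov. On commutative subalgebras of the Weyl algebra that are related to commuting operators of arbitrary rank and genus. arXiv:1201.5979.

[5] V. Oganesyan. Commuting differential operators of rank 2 with polynomial coefficients. arXiv:1409.4058.

[6] A.E. Mironov, A.B. Zheglov. Commuting ordinary differential operators with polynomial coefficients and automorphisms of the first Weyl algebra. arXiv:1503.00485.

[7] V.N. Davletshina, A.E. Mironov. On commuting ordinary differential operators with polynomial coefficients corresponding to spectral curves of genus two. arXiv:1606.01346.

[8] V. Oganesyan. Commuting differential operators of rank 2 with rational coefficients. arXiv:1608.05146.

[9] I.M. Krichever. Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles. {\it Functional Anal. Appl.}, {\bf 14}:4 (1980), 282--290.

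[10] A. Treibich, J.-L. Verdier. Solitons elliptiques. In {\it The Grothendieck Festschrift}, vol. III, Birkh\"auser, 1990, 437--480.

[11] E. D'Hoker, D.H. Phong. Calogero--Moser systems in $SU(N)$ Seiberg--Witten theory. arXiv:hep-th/9709053.

[12] E. Arbarello, A. Bruno, G. Farkas, G. Sacc\`a. Explicit Brill--Noether--Petri general curves. arXiv:1511.07321.

[13] D. Ben-Zvi, T. Nevins. From solitons to many-body systems. arXiv:math/0310490.

[14] E.M. Rains. The birational geometry of noncommutative surfaces. arXiv:1907.11301.

[15] I.M. Krichever. Commutative rings of ordinary linear differential operators. {\it Functional Anal. Appl.}, {\bf 12}:3 (1978), 175--185.

[16] D. Eisenbud, J. Harris. Limit linear series: basic theory. {\it Invent. Math.}, {\bf 85} (1986), 337--371.

[17] S. Grushevsky, I. Krichever. Real-normalized differentials and the elliptic Calogero--Moser system. arXiv:1108.4211.

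[18] E. Colombo, G.P. Pirola, E. Previato. Density of elliptic solitons. {\it J. Reine Angew. Math.}, {\bf 451} (1994), 161--169.

[19] S. Diaz, J. Harris. Ideals associated to deformations of singular plane curves. {\it Trans. Amer. Math. Soc.}, {\bf 309} (1988), 433--468.

[20] B. Teissier. R\'esolution simultan\'ee I. In {\it S\'eminaire sur les singularit\'es des surfaces}, Lecture Notes in Math., {\bf 777}, Springer, 1980.

[21] G. Segal, G. Wilson. Loop groups and equations of KdV type. {\it Publ. Math. IH\'ES}, {\bf 61} (1985), 5--65.

[22] E. Hille. {\it Ordinary differential equations in the complex domain}. Wiley, New York, 1976.

\bigskip

\begin{center}
{\large \bf Abstract}
\end{center}

For every genus $g\ge2$ and every rank $r\ge2$ we construct commuting ordinary differential operators with polynomial coefficients, in the standard canonical form, whose spectral curves are smooth, Brill--Noether general, and depend on $g+2$ moduli. We prove that $g+2$ is the maximum in rank 2. Consequently, all smooth curves of genus $g$ occur in all ranks $r\ge2$ if and only if $g\le2$. The general curve of genus 3 occurs in every even rank $r\ge4$. In every genus and every rank $r\ge2$, the normalizations of spectral curves are dense in the moduli space of pointed curves.

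\end{document}
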